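\documentclass{amsart}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\KKK{{\mathcal K}}
\newcommand\RRR{{\mathcal R}}
\newcommand\OOO{{\mathcal O}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Spec{\operatorname{Spec}}
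\renewcommand\div{\operatorname{div}}
\newcommand\crit{{\mathrm{crit}}}
\newcommand\quot{/\!\!/}
\newcommand\bangle[1]{\langle #1 \rangle}

\begin{document}
\title{On smooth Fano varieties with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the critical values of the maximal orbit quotient of a smooth
Fano variety with a torus action of arbitrary complexity, independently
of its dimension and Picard number.
If the quotient is $\PP_c$, or any smooth variety of Picard number one,
then only finitely many types of Cox rings occur in each complexity, up
to free variables.
No smooth Fano variety is an honestly special arrangement variety.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of smooth complex Fano varieties
$X$ on which an algebraic torus $\TT$ acts effectively.
In each dimension there are finitely many families of smooth Fano
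varieties~\cite{KMM}, but explicit lists are out of reach in general.
The toric ones are the main exception.
Their Cox rings are polynomial rings, whatever the dimension and the
Picard number, and their classification is a question on lattice
polytopes~\cite{Ba1999,Ob}.

As soon as the complexity $c = \dim(X)-\dim(\TT)$ is positive, the Cox
ring acquires relations.
They are governed by the \emph{maximal orbit quotient}
$\pi \colon X \dashrightarrow Y$ and its divisor of critical values
$\crit(\pi) = C_1 + \ldots + C_r$; we recall these notions in
Section~\ref{sec:2}.
Hausen and S\"u\ss~\cite[Thm.~1.2]{HaSu} showed that
\begin{equation}\label{equ:cox}
\RRR(X)
\ \cong \
\RRR(Y)[T_{ij},S_k] \, / \, \bangle{T_i^{l_i} - f_i; \ i = 1, \ldots, r},
\qquad
T_i^{l_i} := T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}},
\end{equation}
where $f_i \in \RRR(Y)$ defines $C_i$ and $S_1,\ldots,S_m$ are free
variables.
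This presentation underlies the classification of the smooth varieties
of complexity one and Picard number two~\cite{FaHaNi}.

In complexity two, the classification results concern $Y = \PP_2$.
Hausen, Hische and Wrobel~\cite{HaHiWr} determined the smooth Fano
varieties of Picard number at most two whose critical values are lines
in general position.
Hische and Wrobel~\cite{HiWr} took up special position.
They proved that a projective honestly special arrangement variety of
Picard number at most two is singular, and they listed canonical Fano
threefolds of this kind.
Ghirlanda~\cite{Gh} allows arbitrary critical curves for Gorenstein
threefolds of Picard number one.
In all of these results, the Picard number is fixed in advance.

We ask which critical values and which equations~\eqref{equ:cox} can
occur for a smooth Fano variety at all, with no restriction on its
dimension or Picard number.
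Our first result makes no assumption on the quotient either.

\begin{theorem}\label{thm:crit}
Let $X$ be a smooth Fano variety with an effective torus action of
complexity $c \ge 1$.
Then $X$ has a maximal orbit quotient $\pi \colon X \dashrightarrow Y$
with $Y$ being $\QQ$-factorial and of Fano type such that the following
statements hold:
\begin{enumerate}
\item
The pair $(Y,\crit(\pi))$ is log canonical.
\item
There is a $\QQ$-divisor $B \ge \frac{1}{6}\,\crit(\pi)$ on $Y$ such that
$(Y,B)$ is log canonical and $K_Y + B \sim_\QQ 0$.
\end{enumerate}
In particular, the number $r$ of relations in~\eqref{equ:cox} is at most
$6(c + \varrho(Y))$.
\end{theorem}

The second result bounds the monomials as well, provided that $Y$ is
smooth of Picard number one.
This covers all arrangement varieties and, more generally, $Y = \PP_c$
with arbitrary critical hypersurfaces.
Degrees refer to the ample generator of $\Cl(Y)$.

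\begin{theorem}\label{thm:finite}
For every $c \ge 1$ there is an effectively computable number $N(c)$
with the following property.
Let $X$ be a non-toric smooth Fano variety with a torus action of
complexity $c$, having a maximal orbit quotient $Y$ that is smooth of
Picard number one.
Then $\crit(\pi)$ has simple normal crossings, and the
presentation~\eqref{equ:cox} satisfies
$$
\sum_{i} \deg(f_i) \ \le \ 6(c+1),
\qquad\qquad
\sum_{i,j} l_{ij} \ \le \ N(c).
$$
\end{theorem}

Thus, for $Y = \PP_c$, a finite list of systems of equations, with the
coefficients of the forms $f_i$ as parameters, yields the Cox rings of
all smooth Fano varieties in all dimensions and Picard numbers.
Only the number of free variables and the grading remain to be chosen,
as in the toric case.
Here are two consequences of Theorem~\ref{thm:crit}.
The first one removes, for Fano varieties, the hypothesis on the Picard
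number from the theorem of Hische and Wrobel.

\begin{corollary}\label{cor:special}
Every Fano honestly special arrangement variety is singular.
\end{corollary}

\begin{corollary}\label{cor:bounded}
Fix $c$ and $k$.
Let $X$ run through the smooth Fano varieties of any dimension with a
torus action of complexity $c$ whose finite isotropy groups all have
order at most $k$.
Then the pairs $(Y,\crit(\pi))$ of Theorem~\ref{thm:crit} can be chosen
from a bounded family.
\end{corollary}

The paper is organized as follows.
In Section~\ref{sec:2} we build a maximal orbit quotient from the
anticanonical GIT quotient and determine its singularities.
That such GIT quotients are of Fano type is known in greater
generality~\cite{BGLM}; what we need is the position of the critical
values.
Section~\ref{sec:3} provides the main tool: the sublevel sets of the log
discrepancy function of $X$ contain no large zonotopes.
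This follows the idea behind the anticanonical
complex~\cite{BeHaHuNi,HiWr2}, namely to read conditions on
singularities from a polyhedral set.
In Section~\ref{sec:4} we deduce Theorem~\ref{thm:crit} and the two
corollaries.
Section~\ref{sec:5} treats quotients of Picard number one.
There we adapt to the ring~\eqref{equ:cox} the positivity of degrees of
primitive relations, which is the basic device for toric Fano
varieties~\cite{Ba1999}.
Section~\ref{sec:6} contains the proof of Theorem~\ref{thm:finite}.
We close in Section~\ref{sec:7} with examples concerning the hypotheses
and the constants.

\tableofcontents

\section{The maximal orbit quotient of a smooth Fano variety}\label{sec:2}

This section recalls the maximal orbit quotient and sets up the
invariant valuations used throughout.
Its main result is Proposition~\ref{prop:quotient}.

From now on, $X$ is a smooth Fano variety with an effective action of a
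torus $\TT$ of complexity $c \ge 1$.
We write $M$ for the character lattice of $\TT$ and $N$ for its dual.
Fix rational eigenfunctions $\chi^u$ of weight $u \in M$ with
$\chi^{u+u'} = \chi^u\chi^{u'}$.
They identify $\CC(X)$ with the field of fractions of $\CC(X)^\TT[M]$.
An invariant prime divisor $D \subseteq X$ is \emph{vertical} if
$\ord_D$ is non-trivial on $\CC(X)^\TT$.
In that case, $\ord_D$ restricts to $l \cdot \ord_P$ for a prime divisor
$P$ on some normal model of $\CC(X)^\TT$.
We say that $D$ \emph{lies over $P$ with multiplicity $l$}.
The number $l$ is the order of the generic isotropy group of $D$.

\begin{definition}\label{def:moq}
A \emph{maximal orbit quotient} is the rational map
$\pi \colon X \dashrightarrow Y$ to a normal projective model $Y$ of
$\CC(X)^\TT$ whose prime divisors are precisely those $P$ over which
some vertical divisor lies.
A prime divisor $P \subseteq Y$ is \emph{critical} unless exactly one
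vertical divisor lies over it and this one has multiplicity one.
We denote by $\crit(\pi)$ the sum of the critical prime divisors and by
$\ell_P$ the largest multiplicity over $P$.
Moreover, we set
$$
\Delta \ := \ \sum_{P} \Bigl(1 - \frac{1}{\ell_P}\Bigr) P,
\qquad\qquad
R \ := \ \sum_{P \text{ critical}, \ \ell_P = 1} P.
$$
\end{definition}

\begin{remark}\label{rem:moq}
This is the notion of~\cite{HaHiWr,HiWr}, expressed by valuations.
The variety $Y$ is a separation, in the sense of~\cite{HaSu}, of the
orbit space of the points with finite isotropy group.
So~\eqref{equ:cox} holds, where the $T_{ij}$ define the vertical
divisors over $C_i$, the $l_{ij}$ are their multiplicities, and the $S_k$
define the invariant prime divisors that are not vertical.
Any two maximal orbit quotients are isomorphic in codimension one.
If both are $\QQ$-factorial and one has Picard number one, then they are
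isomorphic.
\end{remark}

\begin{example}\label{ex:quadric1}
Take the quadric
$X = V(T_{11}^2 + T_{21}T_{22} + T_{31}T_{32} + T_{41}T_{42}) \subseteq \PP_6$
with its three-dimensional diagonal torus, as in~\cite{HaHiWr}.
The four monomials define a maximal orbit quotient onto $\PP_2$.
There are four critical lines, and we have $\Delta = \frac12 C_1$ and
$R = C_2 + C_3 + C_4$.
\end{example}

\begin{proposition}\label{prop:quotient}
There is a maximal orbit quotient $\pi \colon X \dashrightarrow Y$ with
$Y$ being $\QQ$-factorial and a $\QQ$-divisor $\Delta' \ge \Delta$ on $Y$
such that the following statements hold:
\begin{enumerate}
\item
The pair $(Y,\Delta')$ is klt and $-(K_Y+\Delta')$ is nef and big.
\item
The pair $(Y,\crit(\pi))$ is log canonical.
\item
If all finite isotropy groups of $\TT$ on $X$ have order at most $k$,
then all log discrepancies of $(Y,\Delta')$ are at least $1/k$.
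\end{enumerate}
\end{proposition}

To prepare the proof, we compare log discrepancies on $X$ with those on
the quotient.
We denote log discrepancies by $A$ and refer to~\cite{JoMu} for their
definition on quasi-monomial valuations.
The computation is standard; compare~\cite{PeSu,Su,Li}.

\begin{construction}\label{constr:val}
Let $Y$ be any normal projective model of $\CC(X)^\TT$ and let $\nu$ be a
non-negative multiple of a divisorial valuation of $\CC(Y)$.
Each $\eta \in N_\RR$ defines an invariant quasi-monomial valuation of
$\CC(X)$, and we consider its log discrepancy:
$$
v_{\nu,\eta}\Bigl(\sum h_u \chi^u\Bigr)
\ := \
\min_u \bigl(\nu(h_u) + \bangle{u,\eta}\bigr),
\qquad
A(\nu,\eta) \ := \ A_X(v_{\nu,\eta}).
$$
If $D$ lies over $P$ with multiplicity $l$, then $\ord_D = v_{\nu,d}$
holds with $\nu = l \cdot \ord_P$ and a unique $d = d(D) \in N$.

Now let $0 \ne s \in \Gamma(X,-aK_X)$, where $a \ge 1$, be an
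eigensection for the natural linearization.
Choose a rational top form $\omega_Y$ on $Y$ and let $\omega_\TT$ be the
wedge product of the forms $d\chi^u/\chi^u$ for a basis of $M$.
Then we can write
$$
s^{-1} \ = \ h^{-1}\, \chi^{a u_s}\, (\omega_Y \wedge \omega_\TT)^{\otimes a},
\qquad h \in \CC(Y)^*, \quad u_s \in M_\QQ.
$$
We set $B_s := \frac1a \div(h) - \div(\omega_Y)$.
Note that $K_Y + B_s \sim_\QQ 0$ holds.
\end{construction}

\begin{lemma}\label{lem:formula}
In the setting of Construction~\ref{constr:val}, we have
\begin{equation}\label{equ:A}
A(\nu,\eta) - \tfrac1a\, v_{\nu,\eta}(s)
\ = \
A_{Y,B_s}(\nu) + \bangle{u_s,\eta}.
\end{equation}
If $-aK_X$ is globally generated and $s$ runs through a basis of
eigensections, then
\begin{equation}\label{equ:max}
A(\nu,\eta) \ = \ \max_s \bigl( A_{Y,B_s}(\nu) + \bangle{u_s,\eta} \bigr).
\end{equation}
\end{lemma}

\begin{proof}
Set $v := v_{\nu,\eta}$.
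The number $A_Z(v) + \frac1a v(\div_Z(s^{-1}))$ is the same for all smooth
models $Z$ of $\CC(X)$ on which $v$ has a center.
For $Z = X$ it is the left hand side of~\eqref{equ:A}.
Take for $Z$ the product of a smooth model of $\CC(Y)$ carrying the
divisor of $\nu$ with a smooth affine toric $\TT$-variety whose cone
contains $\eta$.
There $v$ is monomial, and we obtain the right hand side.
For~\eqref{equ:max}, note that $v(s) \ge 0$ holds, with equality if $s$
does not vanish along the center of $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
By~\eqref{equ:max} with $\nu = 0$, the maximum of the
$\bangle{u_s,\eta}$ is non-negative for every $\eta$.
So the origin lies in the convex hull of the $u_s$, and some multiple of
$-K_X$ has a non-zero invariant section.
Hence the set $X^{ss}$ of semistable points is not empty.
Set $Y_0 := X^{ss} \quot \TT$.

\smallskip
\noindent
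\emph{Step 1: The local structure of $Y_0$.}
Let $y \in Y_0$ and let $x$ be a point of the closed orbit over $y$.
The isotropy group $G := \TT_x$ acts faithfully on the normal space $W$
of the orbit; let $z_1, \ldots, z_q$ be eigencoordinates of $W$.
By Luna's slice theorem~\cite{Lu}, there is a common \'etale
neighbourhood of $y \in Y_0$ and $0 \in W \quot G$ over which $X^{ss}$ and
$\TT \times^G W$ become equivariantly isomorphic.
We work in this neighbourhood and denote by $\partial$ the boundary
divisor of the toric variety $W \quot G$.

Choose an invariant section $s \in \Gamma(X,-aK_X)$ with $s(x) \ne 0$.
Then $G$ acts trivially on the fiber of $-aK_X$ at $x$, and thus
$g := (z_1 \cdots z_q)^a$ is $G$-invariant.
The set $\{g \ne 0\} \subseteq W$ is the torus of $W$, on which $G$ acts
freely.
Consequently, the zero set of $g$ in $W \quot G$ is exactly $\partial$,
and $X^{ss} \to Y_0$ is a $\TT$-torsor outside $\partial$.
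In particular, $Y_0$ is a model of $\CC(X)^\TT$.

Multiplying the $a$-th power of the invariant volume form of the toric
variety $\TT \times^G W$ by $g$ gives a $\TT$-invariant form without zeros
and poles.
It differs from $s^{-1}$ by a unit of the base.
So, near $y$, we have
$$
B_s \ = \ \partial - \tfrac1a \div(g).
$$
If $s'$ is another invariant section of $-aK_X$, then
$B_s - B_{s'} = \frac1a \div(s/s')$.
Hence the restrictions of the $B_s$ to the sets
$\{s \ne 0\} \subseteq Y_0$ glue to a $\QQ$-divisor $\Delta_0$, and
$-(K_{Y_0} + \Delta_0)$ is the ample $\QQ$-Cartier class descending from
$-K_X$.
Let $P$ be a prime divisor over $Y_0$ whose center contains $y$.
For any lift of $P$ to our neighbourhood, we obtain
\begin{equation}\label{equ:local}
A_{Y_0,\Delta_0}(P)
\ = \
A_{W \quot G,\partial}(P) + \tfrac1a \ord_P(g).
\end{equation}
The first summand is a non-negative integer.
If the second one vanishes, then $Y_0$ is smooth and $\Delta_0$ is zero
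at the generic point of the center of $P$.
In that case $A_{Y_0,\Delta_0}(P) \ge 1$ holds, with equality only if $P$
is a divisor on $Y_0$.
In particular, all log discrepancies of $(Y_0,\Delta_0)$ are positive.

\smallskip
\noindent
\emph{Step 2: The vertical divisors.}
Let $D$ lie over $P$ with multiplicity $l$, and take $y$ in the center of
$P$.
As $u_s = 0$, Equation~\eqref{equ:A} gives
\begin{equation}\label{equ:vertical}
A_{Y_0,\Delta_0}(P)
\ = \
\frac1l \Bigl(1 - \frac1a \ord_D(s)\Bigr)
\ \le \ \frac1l.
\end{equation}
Suppose $\ord_P(g) = 0$.
By Step~1, the divisor $P$ then lies on $Y_0$, and every $D$ over it has
$l=1$ and meets $X^{ss}$.
The quotient map is a torsor over the generic point of $P$, so there is
only one such $D$.
Suppose instead $\ord_P(g) > 0$.
Then~\eqref{equ:local} and~\eqref{equ:vertical} force
$A_{W \quot G,\partial}(P) = 0$.

Conversely, every prime divisor of $Y_0$ is dominated by a prime divisor
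of $X^{ss}$, as the quotient map is surjective.
So~\eqref{equ:vertical} shows that $\Delta_0$ is effective, and
$(Y_0,\Delta_0)$ is klt.

\smallskip
\noindent
\emph{Step 3: Construction of $Y$.}
A vertical divisor meeting the open set where $X^{ss} \to Y_0$ is a
torsor lies over a divisor of $Y_0$.
Thus only finitely many of the divisors $P$ from Step~2 are exceptional
over $Y_0$, and they have log discrepancy at most one.
By~\cite[Cor.~1.4.3]{BCHM}, there is a projective birational morphism
$Y \to Y_0$ from a $\QQ$-factorial variety extracting precisely these
divisors.
Then $Y$ is a maximal orbit quotient.
Let $\Delta'$ be the crepant pullback of $\Delta_0$.
By~\eqref{equ:vertical} we have $\Delta' \ge \Delta$, and~(i) follows.

We prove~(ii).
By Step~2, every exceptional and every critical prime divisor of $Y$ has
log discrepancy zero for the log canonical pair $(W \quot G,\partial)$.
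Hence, over our neighbourhood, the crepant pullback of $\partial$ is a
reduced divisor containing $\crit(\pi)$.
As $K_Y + \crit(\pi)$ is $\QQ$-Cartier, the assertion follows.

We prove~(iii).
By~\eqref{equ:local}, it suffices to treat the $P$ with
$A_{W \quot G,\partial}(P) = 0$, and these are toric.
Let $M' \subseteq \ZZ^q$ be the lattice of exponents of $G$-invariant
Laurent monomials and let $p_1, \ldots, p_q$ be the coordinate functions
on $M'$.
Then $\ord_P$ is an integral linear form on $M'$ lying in the cone over
the $p_j$.
By Carath\'eodory's theorem, we can write
$\ord_P = \sum_{j \in J} \alpha_j p_j$ with $\alpha_j \ge 0$, where the
$p_j$ with $j \in J$ form a basis of the dual of $M'_\QQ$.
The index of the projection of $M'$ in $\ZZ^J$ is the order of the
isotropy group of those points of $W$ that have $z_j = 0$ exactly for
$j \in J$.
Such points exist arbitrarily close to the origin, so the index is at
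most $k$.
It is a common denominator of the $\alpha_j$, and we conclude
$\frac1a \ord_P(g) = \sum \alpha_j \ge 1/k$.
\end{proof}

\section{Zonotopes and log discrepancies}\label{sec:3}

Here we establish the estimate that makes our bounds independent of the
dimension of $X$.
Fix $\nu$ as in Construction~\ref{constr:val} and set
$$
\varphi \colon N_\RR \to \RR_{\ge 0},
\qquad
\eta \mapsto A(\nu,\eta).
$$
By~\eqref{equ:max}, this function is convex and piecewise affine.
Given $\eta_0 \in N_\RR$, non-zero lattice vectors
$\delta_1, \ldots, \delta_t \in N$, not necessarily distinct, and real
numbers $\lambda_1, \ldots, \lambda_t > 0$, we consider the zonotope
$$
Z \ := \ \eta_0 + [-\lambda_1,\lambda_1]\,\delta_1 + \ldots +
[-\lambda_t,\lambda_t]\,\delta_t.
$$

\begin{proposition}\label{prop:zonotope}
We have $\lambda_1 + \ldots + \lambda_t \le 3 \max_Z(\varphi)$.
\end{proposition}

Smoothness of $X$ enters the proof through the following local
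statement.

\begin{lemma}\label{lem:flat}
Assume that $\varphi$ is affine on $Z$.
Then the following statements hold:
\begin{enumerate}
\item
The slope of $\varphi|_Z$ in each direction $\delta_i$ is an integer.
\item
If $\varphi$ is constant on $Z$, then
$2(\lambda_1 + \ldots + \lambda_t) \le \varphi(\eta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_\eta := v_{\nu,\eta}$ and let $F \subseteq X$ be the center of
$v_{\eta_0}$.
Choose a basis of eigensections of a very ample multiple $-aK_X$.
If a member $s$ of this basis does not vanish along $F$, then the right
hand side of~\eqref{equ:A} is an affine function below $\varphi$ that
agrees with $\varphi$ at $\eta_0$.
Hence it agrees with $\varphi$ on all of $Z$.
So $v_\eta(s) = 0$ holds for every $\eta \in Z$, and
$\bangle{u_s,\delta_i}$ is the slope of $\varphi|_Z$ in direction
$\delta_i$.
As this number is the same for all such $s$, the one-parameter subgroup
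$\delta_i$ fixes $F$ pointwise.

Fix one such $s$ and consider the invariant affine open set
$X_s = \{s \ne 0\}$.
As $F$ is invariant, we find eigenfunctions
$g_1, \ldots, g_p \in \OOO(X_s)$ that form a regular system of parameters
of $\OOO_{X,F}$.
Let $u_1, \ldots, u_p \in M$ be their weights.
At a general point of $F$, the weights of $\delta_i$ on the cotangent
space are the integers $\bangle{u_k,\delta_i}$ together with zeros.
Since $s^{-1}$ generates $aK_X$ there, we obtain
$$
\bangle{u_s,\delta_i}
\ = \
\bangle{u_1,\delta_i} + \ldots + \bangle{u_p,\delta_i}.
$$
This proves~(i).

We turn to~(ii).
Here the integers $\bangle{u_k,\delta_i}$ add up to zero.
They do not all vanish, because $\delta_i$ acts non-trivially on $X$.
Thus $\sum_k |\bangle{u_k,\delta_i}| \ge 2$ holds for every $i$.
For $\eta \in Z$, the valuation $v_\eta$ has its center on $X_s$, so
$$
0 \ \le \ v_\eta(g_k) \ = \ v_{\eta_0}(g_k) + \bangle{u_k,\eta - \eta_0}.
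$$
Minimizing over $Z$ yields
$v_{\eta_0}(g_k) \ge \sum_i \lambda_i |\bangle{u_k,\delta_i}|$.
Finally, the pair $(X,\div(g_1 \cdots g_p))$ is log canonical at the
generic point of $F$.
We conclude
$$
\varphi(\eta_0)
\ \ge \
\sum_k v_{\eta_0}(g_k)
\ \ge \
2(\lambda_1 + \ldots + \lambda_t).
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zonotope}]
The convex function $\varphi$ is the maximum of the affine functions that
represent it on its full-dimensional domains of linearity.
By Lemma~\ref{lem:flat}~(i), their linear parts lie in $M$.
We show by induction on $t$ that
$$
\lambda_1 + \ldots + \lambda_t + 2\varphi(\eta_0)
\ \le \ 3 \max\nolimits_Z(\varphi).
$$
This is clear for $t = 0$.
For $t \ge 1$, let $Z'$ be the zonotope obtained from $Z$ by halving all
the $\lambda_i$.

\smallskip
\noindent
\emph{Case 1:}
We have $\varphi \le \varphi(\eta_0)$ on $Z'$.
As $\varphi$ is convex and $Z'$ is symmetric about $\eta_0$, the function
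$\varphi$ is constant on $Z'$.
Lemma~\ref{lem:flat}~(ii), applied to $Z'$, gives
$\sum \lambda_i \le \varphi(\eta_0)$, and the claim follows.

\smallskip
\noindent
\emph{Case 2:}
There is an $\eta' \in Z'$ with $\varphi(\eta') > \varphi(\eta_0)$.
Choose an affine function $\psi \le \varphi$ with linear part $u \in M$
and $\psi(\eta') = \varphi(\eta')$.
Set $w := \sum_i \lambda_i|\bangle{u,\delta_i}|$.
Then
$$
\psi(\eta_0) + \frac{w}{2}
\ \ge \ \psi(\eta')
\ > \ \varphi(\eta_0)
\ \ge \ \psi(\eta_0).
$$
So the set $I := \{i; \ \bangle{u,\delta_i} \ne 0\}$ is not empty, and
integrality gives $w \ge \sum_{i \in I}\lambda_i$.
Set $\eta_1 := \eta_0 + \sum_{i \in I} \pm \lambda_i \delta_i$, with the
signs of the $\bangle{u,\delta_i}$.
Then
$$
\varphi(\eta_1)
\ \ge \ \psi(\eta_0) + w
\ \ge \ \varphi(\eta_0) + \frac{w}{2}
\ \ge \ \varphi(\eta_0) + \frac12 \sum_{i \in I} \lambda_i.
$$
The claim now follows from the induction hypothesis for the zonotope
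$\eta_1 + \sum_{i \notin I} [-\lambda_i,\lambda_i]\,\delta_i$, which is
contained in $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:4}

Let $\pi \colon X \dashrightarrow Y$ be as in
Proposition~\ref{prop:quotient}.
That proposition controls the critical values with non-trivial isotropy,
but it gives no bound on the divisor $R$.
We obtain one by letting each component of $R$ contribute a segment to a
zonotope.
Set
$$
\Theta \ := \ \Delta + \tfrac16 R \ \ge \ \tfrac16\, \crit(\pi).
$$

\begin{proposition}\label{prop:inequality}
Let $\nu$ be a non-negative multiple of a divisorial valuation of $\CC(Y)$
and let $e$ be a linear form on $\Cl(Y)_\RR$.
Assume that $w(P) := \nu(P) + e(P)$ is non-negative for all prime
divisors $P \subseteq Y$.
Then we have
$$
e(K_Y + \Theta) \ \le \ A_{Y,\Theta}(\nu).
$$
\end{proposition}

\begin{proof}
For each prime divisor $P \subseteq Y$ choose a vertical divisor $D$ over
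$P$ of multiplicity $\ell_P$ and set $p_P := d(D)/\ell_P \in N_\QQ$.
Almost all of these vectors vanish.
If $P$ is a component of $R$, choose a second divisor $D'$ over $P$ and
set $p'_P := d(D')$.
Then $p'_P - p_P$ is a lattice vector, and it is non-zero because
$\ord_D \ne \ord_{D'}$.
For all other $P$ set $p'_P := p_P$.
Consider the zonotope
$$
Z \ := \ \sum_P w(P) \cdot [p_P,p'_P] \ \subseteq \ N_\RR.
$$
In the notation of Section~\ref{sec:3}, it has directions $p'_P - p_P$ and
lengths $\lambda_P = w(P)/2$, where $P$ runs through the components of
$R$ with $w(P) > 0$.

Let $s$ be an eigensection of a multiple of $-K_X$ and let $b_P$ be the
coefficient of $P$ in $B_s$.
Equation~\eqref{equ:A} for $\ord_D$ yields
$1 \ge \ell_P(1 - b_P) + \bangle{u_s,d(D)}$, that is,
$$
\bangle{u_s,p_P} \ \le \ b_P - \Bigl(1 - \frac{1}{\ell_P}\Bigr).
$$
The same holds for $p'_P$.
Multiplying by $w(P)$ and summing up, we get
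$\bangle{u_s,\eta} \le w(B_s - \Delta)$ for all $\eta \in Z$, where $w$ is
extended linearly.
Using $B_s \sim_\QQ -K_Y$, we arrive at
\begin{align*}
A_{Y,B_s}(\nu) + \bangle{u_s,\eta}
& \ \le \
A_{Y,\Delta}(\nu) - \nu(B_s - \Delta) + w(B_s - \Delta)
\\
& \ = \
A_{Y,\Delta}(\nu) - e(K_Y + \Delta).
\end{align*}
By~\eqref{equ:max}, the last expression bounds $A(\nu,\eta)$ on $Z$.
Thus Proposition~\ref{prop:zonotope} gives
$$
\tfrac12 \bigl(\nu(R) + e(R)\bigr)
\ \le \
3\bigl(A_{Y,\Delta}(\nu) - e(K_Y + \Delta)\bigr),
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Proposition~\ref{prop:quotient} shows that $Y$ is of Fano type and
that~(i) holds.
We prove~(ii).
By~\cite[Cor.~1.3.2]{BCHM}, the Cox ring of $Y$ is generated by the
canonical sections of finitely many prime divisors $P_1, \ldots, P_t$.
The section of any further prime divisor is a linear combination of
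monomials of the same degree in these generators.
So it is enough to check the hypothesis of
Proposition~\ref{prop:inequality} on $P_1, \ldots, P_t$.
Consider the rational polytope
$$
\Pi \ := \
\Bigl\{ G = \sum g_iP_i; \ g_i \ge 0, \ G \sim_\RR -(K_Y+\Theta) \Bigr\}.
$$
Proposition~\ref{prop:inequality} for $\nu = 0$ and Farkas' lemma show that
$\Pi$ is not empty.
For any divisorial valuation $\nu$, linear programming duality and
Proposition~\ref{prop:inequality} give
$$
\min_{G \in \Pi} \nu(G)
\ = \
\max \bigl\{ e(K_Y+\Theta); \ \nu(P_i) + e(P_i) \ge 0 \text{ for all } i \bigr\}
\ \le \
A_{Y,\Theta}(\nu).
$$
Choose $a \ge 1$ such that $a(K_Y+\Theta)$ is Cartier and the linear system
$|-a(K_Y+\Theta)|$ contains $aG$ for every vertex $G$ of $\Pi$.
Then the base ideal of this system has order at most
$a \cdot A_{Y,\Theta}(\nu)$ along every $\nu$.
Let $E$ be a general member.
Bertini's theorem, applied on a common log resolution of $(Y,\Theta)$ and
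the base ideal, shows that $B := \Theta + \frac1a E$ is as wanted.

Finally, by~\cite[Cor.~1.3]{BMSZ}, the coefficients of a log canonical
pair $(Y,B)$ with $Y$ being $\QQ$-factorial projective and $-(K_Y+B)$ nef
add up to at most $\dim(Y) + \varrho(Y)$.
This gives the bound on $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
Suppose that such a variety is smooth.
By Remark~\ref{rem:moq}, its maximal orbit quotient $\PP_c$ is the one of
Theorem~\ref{thm:crit}.
The definition of an honestly special arrangement
variety~\cite[Sec.~4]{HiWr} requires $l_{ij}n_i > 1$, so each hyperplane
of the arrangement is critical in the sense of Definition~\ref{def:moq}.
As the arrangement is in special position, some linear subspace of
codimension $k \le c$ lies in more than $k$ of the hyperplanes.
Blowing it up produces a divisor of negative log discrepancy,
contradicting Theorem~\ref{thm:crit}~(i).
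\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
By~\cite[Thm.~1.1]{Bi}, the projective varieties of dimension $c$
carrying a $(1/k)$-log canonical boundary $\Delta'$ with
$-(K_Y+\Delta')$ nef and big form a bounded family.
So Proposition~\ref{prop:quotient} provides a very ample divisor $H$ on
$Y$ with $H^c$ bounded in terms of $c$ and $k$.
Theorem~\ref{thm:crit}~(ii) and adjunction on a general curve section
give
$$
\crit(\pi) \cdot H^{c-1}
\ \le \
-6K_Y \cdot H^{c-1}
\ \le \
6\bigl((c-1)H^c + 2\bigr).
$$
Hence the degree of $\crit(\pi)$ is bounded as well.
\end{proof}

\section{Orbit quotients of Picard number one}\label{sec:5}

In this section and the next one, the maximal orbit quotient $Y$ is
smooth of Picard number one.
We first show that $\crit(\pi)$ has simple normal crossings.
Then we translate smoothness and the Fano property of $X$ into statements
on integral vectors.

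By Remark~\ref{rem:moq} and Proposition~\ref{prop:quotient}, the variety
$Y$ is Fano.
Let $H$ be the ample generator of $\Cl(Y)$, write $-K_Y \sim \iota H$ and
$C_i \sim d_iH$, and set $\ell_i := \max_j l_{ij}$.
Recall that $\iota \le c+1$ holds, with equality only for $Y = \PP_c$.
Proposition~\ref{prop:inequality} with $\nu = 0$ gives
\begin{equation}\label{equ:degree}
\sum_{i=1}^r \theta_i d_i \ \le \ \iota,
\qquad \text{where} \quad
\theta_i := \max\Bigl(1 - \frac{1}{\ell_i}, \, \frac16\Bigr).
\end{equation}
In particular, $d_1 + \ldots + d_r \le D$ holds with $D := 6(c+1)$.
We call $T_{ij}$ a \emph{leading variable} if $l_{ij} = \ell_i$.

\begin{remark}\label{rem:canonical}
Denote by $w_{ij}, w_k \in \Cl(X)$ the degrees of $T_{ij}, S_k$ and set
$\mu := \pi^*[H]$.
Then $\sum_j l_{ij}w_{ij} = d_i\mu$ holds for all $i$.
Taking the divisor of $\omega_Y \wedge \omega_\TT$, we obtain the
anticanonical class:
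\begin{equation}\label{equ:canonical}
\begin{aligned}
-\KKK_X
& \ = \
\Bigl(\iota - \sum_i d_i\Bigr)\mu + \sum_{i,j} w_{ij} + \sum_k w_k
\\
& \ = \
\gamma\mu + \sum_{i,j} \Bigl(1 - \frac{l_{ij}}{\ell_i}\Bigr) w_{ij} + \sum_k w_k.
\end{aligned}
\end{equation}
Here $\gamma$ is the degree of $-(K_Y+\Delta)$.
It is positive by Proposition~\ref{prop:quotient}~(i).
\end{remark}

\begin{remark}\label{rem:semistable}
Set $\bar X := \Spec \RRR(X)$ and $\bar Y := \Spec \RRR(Y)$.
The latter is the affine cone over $Y$.
The characteristic space $\hat X \subseteq \bar X$ is a torsor over $X$,
hence a smooth open subset.
It is the set of semistable points of any ample class;
see~\cite[Chap.~3]{ADHL}.
Explicitly, attach to $z \in \bar X$ the cone in $\Cl(X)_\RR$ generated by
the degrees of those $T_{ij}$, $S_k$ that do not vanish at $z$, together
with $\mu$ if $z$ does not map to the vertex of $\bar Y$.
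If this cone contains one ample class, then $z \in \hat X$.
If $z \in \hat X$, then it contains all ample classes.
\end{remark}

\begin{proposition}\label{prop:snc}
The divisor $\crit(\pi)$ has simple normal crossings.
\end{proposition}

\begin{proof}
Let $y \in \bar Y$ be different from the vertex and set
$I := \{i; \ f_i(y) = 0\}$.
Choose $z \in \bar X$ over $y$ such that the variables vanishing at $z$
are precisely the leading ones $T_{ij}$ with $i \in I$.
The second line of~\eqref{equ:canonical} shows $z \in \hat X$.
So the $r$ equations of the complete intersection~\eqref{equ:cox} have
linearly independent differentials at $z$.
As $C_i$ is critical, we have $\ell_i \ge 2$ or there are two leading
variables $T_{ij}$.
Hence the differential of $T_i^{l_i}$ vanishes at $z$ for $i \in I$, and
the differentials of the $f_i$ with $i \in I$ are linearly independent at
$y$.
\end{proof}

\begin{construction}\label{constr:vectors}
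We consider real vectors $a = (e,a_{ij},a_k)$ with one entry for each
variable $T_{ij}$, $S_k$ and one further entry $e$.
On these we define linear forms
$$
\kappa(a) := \Bigl(\iota - \sum_i d_i\Bigr)e + \sum_{i,j}a_{ij} + \sum_k a_k,
\qquad
\varepsilon_i(a) := \sum_j l_{ij}a_{ij} - d_ie.
$$
Each linear form $\beta$ on $\Cl(X)_\RR$ gives a vector
$(\beta(\mu),\beta(w_{ij}),\beta(w_k))$, on which $\kappa$ takes the value
$\beta(-\KKK_X)$ and all $\varepsilon_i$ vanish.
We write $a \equiv a'$ if $a - a'$ is a vector of this kind.
We call a vector $a$ with non-negative integral entries
\begin{enumerate}
\item
\emph{admissible} if all $\varepsilon_i(a)$ are non-negative and at most
$c$ of them are positive,
\item
\emph{relevant} if there is a point $z \in \hat X$ such that $T_{ij}$
vanishes at $z$ exactly for $a_{ij} > 0$, the same holds for $S_k$ and
$a_k$, and $z$ maps to the vertex of $\bar Y$ exactly for $e > 0$.
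\end{enumerate}
An index $i$ is \emph{linear} for $a$ if exactly one of
$a_{i1}, \ldots, a_{in_i}$ is non-zero and the corresponding exponent
$l_{ij}$ equals one.
\end{construction}

\begin{example}
For the quadric of Example~\ref{ex:quadric1}, we have
$\kappa(a) = \sum a_{ij} - e$, and $\equiv$ means congruence modulo
multiples of $(2,1,\ldots,1)$.
The vector $(2,1,2,0,1,1,1,1)$ is admissible and relevant.
Its only linear index is $i = 2$.
\end{example}

The Fano property takes the following shape.

\begin{proposition}\label{prop:minimal}
For every admissible vector $a$ there is a relevant vector
$\bar a \equiv a$.
Every real vector $b \ge 0$ with $b \equiv a$ and $b \ne \bar a$ satisfies
$\kappa(b) > \kappa(\bar a)$.
\end{proposition}

\begin{proof}
The ample divisors $C_i$ with $\varepsilon_i(a) > 0$ have a common point,
as there are at most $c$ of them.
By Proposition~\ref{prop:snc}, we may take it outside the remaining $C_i$,
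and we find an arc $\Spec \CC[[t]] \to Y$ having order $\varepsilon_i(a)$
along $C_i$ for all $i$.
Lift it to an arc $\alpha$ in the punctured cone.
Then $f_i$ has order $\sum_j l_{ij}a_{ij}$ on $t^e \cdot \alpha$.
Units of $\CC[[t]]$ have roots of any order, so $t^e \cdot \alpha$ lifts
to an arc in $\bar X$ on which $T_{ij}$ and $S_k$ have the orders $a_{ij}$
and $a_k$.

By~\eqref{equ:canonical}, the generic point of this arc lies in $\hat X$.
Its image in $X$ extends to an arc, because $X$ is complete, and this arc
lifts to the torsor $\hat X$.
The two lifts differ by a $\CC((t))$-valued point of the torus
$\Spec \CC[\Cl(X)]$.
Hence the vector $\bar a$ of orders of the second lift satisfies
$\bar a \equiv a$, and the closed point of that lift shows that $\bar a$ is
relevant.

Now let $b - \bar a$ be given by the linear form $\beta \ne 0$.
As $b \ge 0$, the form $\beta$ is non-negative on all the degrees
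belonging to vanishing entries of $\bar a$.
By Remark~\ref{rem:semistable}, it is non-negative on the ample cone.
The class $-\KKK_X$ lies in the interior of this cone, and we conclude
$\kappa(b) - \kappa(\bar a) = \beta(-\KKK_X) > 0$.
\end{proof}

Note that $\bar a$ is again admissible.
Smoothness of $X$ allows us to write $\kappa(\bar a)$ as a sum of
non-negative terms.

\begin{lemma}\label{lem:tool}
Let $a = (e,a_{ij},a_k)$ be admissible and relevant.
Then the following statements hold:
\begin{enumerate}
\item
We have $\kappa(a) \ge 0$ and $\varepsilon_i(a) \le \ell_i\kappa(a)$ for all
$i$.
If $e > 0$ holds and $i$ is linear for $a$, then
$\varepsilon_i(a) \le \kappa(a)$.
\item
If at most $c$ of the $\ell_i$ exceed a given $L \ge 1$, then all entries
of $a$ are bounded by $(DL+1)\,\kappa(a)$.
\item
If $e > 0$ holds and no index is linear for $a$, then $X$ is toric.
\end{enumerate}
\end{lemma}

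\begin{proof}
For $e = 0$, the number $\kappa(a)$ is the sum of the entries of $a$, and
everything is clear.
Let $e > 0$ and let $z \in \hat X$ be a point as in
Construction~\ref{constr:vectors}.
The morphism $\bar X \to \bar Y$ is flat, being a base change of the flat
morphism given by the monomials $T_i^{l_i}$.
As $z$ is a smooth point over the vertex, $\bar Y$ is smooth at the
vertex.
So $\RRR(Y)$ is a polynomial ring and $Y$ is toric
by~\cite[Cor.~2.10]{HuKe}.
We conclude $Y = \PP_c$ and $\iota = c+1$.

All monomials $T_i^{l_i}$ vanish at $z$.
Let $I$ be the set of indices that are not linear for $a$.
For $i \in I$, the differential of $T_i^{l_i}$ vanishes at $z$ as well.
By smoothness of $z$, the $f_i$ with $i \in I$ are linearly independent
linear forms.
If $I$ contains all indices, then the relations of~\eqref{equ:cox} merely
eliminate variables of $\RRR(Y)$.
In that case $\RRR(X)$ is a polynomial ring, which proves~(iii).

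In general we have $|I| \le c+1$, and
$\sum_j a_{ij} = d_ie + \varepsilon_i(a)$ holds for $i \notin I$.
This gives
$$
\kappa(a)
\ = \
(c + 1 - |I|)\,e
+ \sum_{i \notin I} \varepsilon_i(a)
+ \sum_{i \in I}\sum_j a_{ij}
+ \sum_k a_k.
$$
All terms are non-negative, and~(i) follows.
For~(ii), we claim $e \le L\kappa(a)$.
This is clear if $|I| \le c$.
Otherwise, some $i \in I$ has $\ell_i \le L$, and then
$e \le \sum_j l_{ij}a_{ij} \le L\kappa(a)$.
The only other entries not bounded by $\kappa(a)$ are of the form
$d_ie + \varepsilon_i(a)$ with $i \notin I$, and the assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:6}

We keep the notation of Section~\ref{sec:5} and assume that $X$ is not
toric.
The idea is that a monomial which is much larger than the others forces
a relevant vector with $e > 0$ and without linear indices, in conflict with
Lemma~\ref{lem:tool}~(iii).
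Lemma~\ref{lem:exponents} carries this out for large exponents and
Lemma~\ref{lem:variables} for many variables.
Both use the following test vector.

\begin{construction}\label{constr:test}
For a non-empty set $J \subseteq \{1, \ldots, r\}$, let $L$ be the least
common multiple of the $\ell_i$ with $i \notin J$; we set $L = 1$ if there
are none.
Define an integral vector $s \ge 0$ as follows.
Its entry $e$ equals $2L$.
For $i \notin J$ with $\ell_i \ge 2$, one leading variable $T_{ij}$ gets
the entry $2Ld_i/\ell_i$.
For $i \notin J$ with $\ell_i = 1$, two of the variables $T_{ij}$ get the
entry $Ld_i$ each.
All other entries are zero.
Then we have
$$
\varepsilon_i(s) = 0 \ \text{ for } i \notin J,
\qquad
\varepsilon_i(s) = -2Ld_i \ \text{ for } i \in J,
\qquad
\kappa(s) \le \sigma := 2L(c+1).
$$
Moreover, no index $i \notin J$ is linear for a vector $a \ge s$.
\end{construction}

\begin{lemma}\label{lem:test}
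Every vector $b \ge 0$ with $b \equiv s$ satisfies $\kappa(b) \ge \kappa(s)$.
\end{lemma}

\begin{proof}
Pick $i \in J$ and substitute $\mu = d_i^{-1}\sum_j l_{ij}w_{ij}$ in the
second line of~\eqref{equ:canonical}.
This presents $-\KKK_X$ as a non-negative combination of degrees belonging
to vanishing entries of $s$.
The linear form that defines $b - s$ is non-negative on these degrees.
\end{proof}

\begin{lemma}\label{lem:exponents}
There is an effectively computable number $F(c,L)$ such that, in the
setting of Construction~\ref{constr:test} with $|J| \le c$, at least one
$i \in J$ satisfies $\ell_i \le F(c,L)$.
\end{lemma}

\begin{proof}
Define integers
$$
t_0 := 0,
\qquad
t_{p+1} := t_p + (DL+1)(c + t_p\sigma) + 1,
\qquad
t_* := t_{c+\sigma+1},
$$
and set $F(c,L) := c + t_*(\sigma + 2LD)$.
Assume that $\ell_i > F(c,L)$ holds for all $i \in J$.
Let $x$ be the vector with entry one at one leading variable $T_{ij}$ for
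each $i \in J$ and zeros elsewhere.
For every integer $0 \le t \le t_*$, the vector $x + ts$ is admissible.
Let $b_t \equiv x + ts$ be the relevant vector given by
Proposition~\ref{prop:minimal}.
Then we have
\begin{equation}\label{equ:long}
0 \ \le \ \kappa(b_t) \ \le \ c + t\sigma \ < \ \varepsilon_i(b_t)
\qquad \text{for all } i \in J.
\end{equation}

Consider the integers $\kappa(b_{t+1}) - \kappa(b_t)$ for $0 \le t < t_*$.
Comparing $b_t$ with $\frac12(b_{t-1} + b_{t+1})$ in
Proposition~\ref{prop:minimal}, we see that they form a non-decreasing
sequence, and that two consecutive ones can be equal only if
$b_{t+1} - b_t = b_t - b_{t-1}$.
The first one is at least $-c$ by~\eqref{equ:long}.
Comparing $b_{t+1}$ with $b_t + s$ shows that none of them exceeds
$\sigma$.
So the sequence increases at most $c + \sigma$ times.
Hence there are an index $0 \le p \le c+\sigma$ and an integral vector
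$b \equiv s$ with
$$
b_{t+1} - b_t \ = \ b
\qquad \text{for all } t_p \le t < t_{p+1}.
$$
By Lemma~\ref{lem:tool}~(ii) and~\eqref{equ:long}, every entry of
$b_{t_p}$ is smaller than $t_{p+1} - t_p$.
Since $b_{t_p} + (t_{p+1} - t_p)b = b_{t_{p+1}}$ is non-negative, we obtain
$b \ge 0$.

Now Lemma~\ref{lem:test} gives $\kappa(b_{t_p} + s) \le \kappa(b_{t_p+1})$,
and Proposition~\ref{prop:minimal} forces $b_{t_p+1} = b_{t_p} + s$.
So the relevant vector $b_{t_p+1}$ has $e > 0$ and no linear index outside
$J$.
By~\eqref{equ:long} and Lemma~\ref{lem:tool}~(i), it has no linear index
in $J$ either.
This contradicts Lemma~\ref{lem:tool}~(iii).
\end{proof}

\begin{lemma}\label{lem:variables}
Fix an index $i$, apply Construction~\ref{constr:test} to $J = \{i\}$ and
set $p := 2Ld_i$.
Then we have $n_i \le p + \ell_i(\sigma + p)$.
\end{lemma}

\begin{proof}
We may assume $n_i \ge p$.
For $I \subseteq \{1, \ldots, n_i\}$, let $x_I$ be the vector with entry
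one at the variables $T_{ij}$ with $j \in I$ and zeros elsewhere.
If $|I| \ge p$, then $s + x_I$ is admissible; let $b_I \equiv s + x_I$ be
the associated relevant vector.
For $p \le q \le n_i$ set
$$
g(q) \ := \ \max \{\kappa(b_I); \ |I| = q\}.
$$
We claim that $g$ is non-increasing.
Otherwise, there is a set $I$ with $|I| = q+1 > p$ and
$\kappa(b_I) \ge g(q) + 1$.
For every $j \in I$, we then have
$$
b_{I \setminus \{j\}} + x_{\{j\}} \ \equiv \ b_I,
\qquad
\kappa(b_{I \setminus \{j\}} + x_{\{j\}}) \ \le \ g(q) + 1 \ \le \ \kappa(b_I).
$$
By Proposition~\ref{prop:minimal}, the two vectors coincide.
As this holds for all $j \in I$, the vector $b_I - x_I \equiv s$ is
non-negative.
Lemma~\ref{lem:test} yields $\kappa(s + x_I) \le \kappa(b_I)$, and hence
$b_I = s + x_I$.
Because of $|I| \ge 2$, this vector has no linear index, which contradicts
Lemma~\ref{lem:tool}~(iii).

The claim gives $g(n_i) \le g(p) \le \sigma + p$.
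Applying Lemma~\ref{lem:tool}~(i) to $b_I$ for $I = \{1, \ldots, n_i\}$, we
conclude
$$
n_i - p \ \le \ \varepsilon_i(b_I) \ \le \ \ell_i\, \kappa(b_I)
\ \le \ \ell_i(\sigma + p).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The statements on $\crit(\pi)$ are Proposition~\ref{prop:snc}
and~\eqref{equ:degree}; in particular, we have $r \le D$.
Renumber such that $\ell_1 \le \ldots \le \ell_r$.

We first show that $\ell_{r-c} \le D$ holds if $r > c$.
Otherwise, the last $c+1$ of the numbers $\theta_i$ add up to more than
$c + 1 - \frac16$.
As all $\theta_i$ are at least $\frac16$, Inequality~\eqref{equ:degree}
then forces $r = \iota = c+1$ and $d_1 = \ldots = d_r = 1$.
So $Y = \PP_c$ holds, and the $f_i$ are linearly independent linear forms
by Proposition~\ref{prop:snc}.
But then $\RRR(X)$ is a polynomial ring and $X$ is toric; a contradiction.

Next let $i > r-c$ and suppose that $\ell_1, \ldots, \ell_{i-1}$ are
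bounded in terms of $c$.
Lemma~\ref{lem:exponents} for $J = \{i, \ldots, r\}$ bounds $\ell_i$.
After at most $c$ steps, all the exponents $l_{ij}$ are bounded in terms of
$c$.
Finally, Lemma~\ref{lem:variables} bounds all the $n_i$.
Each of these bounds is effective, and the assertion follows.
\end{proof}

\section{Beyond the hypotheses}\label{sec:7}

In this last section we look at what happens when the assumptions of our
theorems are dropped, and we say what remains open.
Smoothness is essential: the canonical Fano threefolds listed
in~\cite{HiWr} have three concurrent critical lines.
The Fano property is essential as well.

\begin{example}
Let $H_1, \ldots, H_r \subseteq \PP_c$ be any distinct hyperplanes and let
$\CC^*$ act on the second factor of $\PP_c \times \PP_1$.
For $i = 1, \ldots, r$, blow up the copy of $H_i$ in the proper transform
of $\PP_c \times \{0\}$.
The result is a smooth projective variety with maximal orbit quotient
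$\PP_c$ and critical values $H_1, \ldots, H_r$.
\end{example}

\begin{example}
The map $\PP_l \dashrightarrow \PP_1$ sending $[z]$ to
$[z_0^l, \, z_1 \cdots z_l]$ is a maximal orbit quotient for a subtorus of
corank one.
So the bound on the $l_{ij}$ in Theorem~\ref{thm:finite} fails for toric
$X$.
Taking the product with a non-toric smooth Fano variety of Picard number
one, acted on trivially, we see that it also fails for non-toric $X$ if
$\varrho(Y) = 2$.
\end{example}

\begin{example}\label{ex:constant}
For $c \ge 2$, blow up $\PP(\OOO \oplus \OOO(c))$ over $\PP_c$ along a smooth
hypersurface of degree $2c$ in the section with normal bundle $\OOO(c)$.
This gives a smooth Fano variety; see~\cite[Sec.~3]{CaDr}.
Its natural $\CC^*$-action has maximal orbit quotient $\PP_c$ and a
critical divisor of degree $2c$.
Letting $c$ grow, we see that the constant $\frac16$ in
Theorem~\ref{thm:crit} cannot be replaced by any number larger than
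$\frac12$.
\end{example}

\begin{remark}
We do not know the optimal constant in Theorem~\ref{thm:crit}, and the
number $N(c)$ produced by our proof is presumably far too large.
We also leave open whether the number of relations of $\RRR(X)$ over $\CC$
is bounded in terms of $c$ alone when $Y$ is arbitrary.
\end{remark}

\end{document}
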